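\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,longtable}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
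\newtheorem{rmk}[theorem]{Remark}

\title[Counting orbits of real fourvectors]{Counting the nilpotent and semisimple orbits of real fourvectors in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Bella, de Graaf and Santi classified the nilpotent and semisimple orbits of $\SL(8,\R)$ on $\bigwedge^4\R^8$ by computing Galois cohomology on a machine. We count these orbits by hand, using quaternion subgroups of the compact group $E_7$. There are 258 nonzero nilpotent orbits, as they found. The semisimple orbits form 1502 parametrized classes with constant stabilizer. This corrects their number 1452; the difference comes from three rows of one table.
\end{abstract}

\maketitle

\section{Introduction}

A fourvector of $\R^8$ is an element of $\bigwedge^4\R^8$. Familiar examples define $\Spin(7)$ and quaternion-K\"ahler structures; see \cite{close} for a recent discussion. Over $\C$ their orbits were found by Antonyan \cite{ant} with the help of Vinberg's theory \cite{vin}. The Lie algebra of type $E_7$ has a grading $\ssl(8,\C)\oplus\bigwedge^4\C^8$, so one can speak of nilpotent and semisimple fourvectors. He obtained 94 nonzero nilpotent orbits and 32 classes of semisimple orbits.

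The real case was treated by Di Bella, de Graaf and Santi \cite{dgs}. They find the component group of each complex stabilizer, mostly with Gr\"obner bases, and then compute the Galois cohomology of the stabilizer by machine. We know of no other proof of their main theorem. Here we prove the following without a computer.

\begin{theorem}\label{main}
The group $\SL(8,\R)$ has 258 nonzero nilpotent orbits on $\bigwedge^4\R^8$. Its semisimple orbits form 1502 classes, counting the zero class. Each nonzero class depends on at most seven parameters, and the representatives of the orbits in one class have a common stabilizer in $\SL(8,\R)$.
\end{theorem}

This is \cite[Theorem 1.1]{dgs} with one change: the number of classes stated there is 1452. We use the same definition of a class, and with that definition \emph{the number 1452 is incorrect}. Our counts agree with 29 of the 32 rows of \cite[Table 2]{dgs}. Remark \ref{error} shows, independently of our enumeration, that the other three rows contradict the rest of that table. We do not rederive the explicit representatives listed in \cite{dgs}.

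The idea is that the grading and a Cartan involution together lift to a quaternion group in the compact group $E_7$. A nilpotent orbit is then a homomorphism from $\SU(2)$ normalized by this group, and a semisimple orbit is a pair of commuting eigenvectors for it. Almost all such configurations lie in classical subgroups, chiefly $\SU(2)\cdot\Spin(12)$, where partitions count them. We need neither Antonyan's list of nilpotent orbits nor the component groups of the stabilizers. The lists we quote are Cartan's involutions, Dynkin's even $\ssl_2$-triples in $F_4$ and $E_7$, and the parabolic normalizers and involution classes of Weyl groups.

Several ingredients are known. The reduction to a compact group is that of Mostow and Sekiguchi \cite{mos,sek}; see also \cite{sv}. Lemma \ref{const} is essentially in \cite{gl}. Lemma \ref{frames} is a piece of the classification of Klein four subgroups \cite{hy}. The substitution \eqref{untwist} adapts a familiar device for a single automorphism (cf.\ \cite{kaw}), and our graded partitions are analogues of $ab$-diagrams \cite{ohta}. We include proofs of these lemmas.

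Section \ref{prelim} fixes the notation and defines the classes. Section \ref{tables} displays the two counts. Section \ref{quat} describes the quaternion subgroups. Sections \ref{nilp} and \ref{semi} deal with the nilpotent and the semisimple orbits.

\section{Preliminaries}\label{prelim}

\subsection{The compact group of type $E_7$}

Let $E$ be the compact simply connected group of type $E_7$, with Lie algebra $\uu$, centre $\{1,z\}$ and Weyl group $W$. Put $\g=\uu\otimes\C$. Let $Q\subset P$ be the root and weight lattices, the roots having square 2. We identify a Cartan subalgebra of $\uu$ with $Q\otimes\R$ so that $\exp2\pi\lambda$ is $1$ for $\lambda\in Q$ and $z$ for $\lambda\in P\setminus Q$. Centralizers of elements of $E$ are connected. The next two paragraphs restate Cartan's classification of involutions; see \cite[\S4.2]{hy}.

The elements with square $z$ form two conjugacy classes, each stable under multiplication by $z$. We call those of the first class \emph{split}. They have trace $-7$ on $\g$ and centralizer $\SU(8)/\{\pm1\}$. In this centralizer the element is a scalar $\zeta$ with $\zeta^4=-1$, and $\g=\ssl(8,\C)\oplus\bigwedge^4\C^8$. A nonsplit element has trace 25. It is of the form $\exp\pi\mu$ with $\mu^2=\frac32$, and its centralizer $E_6\cdot\exp\R\mu$ has centre $\exp\R\mu$. For $\lambda\in P\setminus Q$ the residue of $\lambda^2$ modulo 4 is $\frac32$ or $\frac72$, and it is invariant under $W\ltimes2Q$. Hence
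\begin{equation}\label{type}
\exp\pi\lambda\text{ is split}\iff\lambda^2\equiv\tfrac72\pmod4 .
\end{equation}

For a root $\beta$ put $t_\beta=\exp\pi\beta$. Fix a root $\alpha$ and put $t=t_\alpha$. The noncentral involutions form two classes, those of $t$ and $zt$. Both elements have centralizer $M=\SU(2)\cdot\Spin(12)$, with roots $\pm\alpha$ and $\pm\epsilon_i\pm\epsilon_j$. The other roots of $E$ are $\frac12(\pm\alpha\pm\epsilon_1\pm\dots\pm\epsilon_6)$, with an odd number of minus signs on the $\epsilon_i$. The element $t$ is $-1\in\SU(2)$, and $zt$ generates the kernel of $\Spin(12)$ on $U=\R^{12}$. We call an orthogonal complex structure $J\in\so(12)$ \emph{positive} if it gives the same orientation as $\epsilon_1+\dots+\epsilon_6$, and \emph{negative} otherwise. Then
\begin{equation}\label{sign}
\exp\pi J=z\ \text{ for positive }J,\qquad \exp\pi J=t\ \text{ for negative }J.
\end{equation}

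We regard $\SU(2)$ as the unit quaternions. Its elements $q_1,q_2,q_3=\mathbf i,\mathbf j,\mathbf k$ generate the quaternion group $Q_8$. Classes of homomorphisms $\phi$ from $\SU(2)$ to a compact group correspond to classes of complex $\ssl_2$-triples, and so in classical groups to partitions \cite{cm}. If $\phi:\SU(2)\to E$ has $\phi(e^{sq_1})=\exp sh$, its \emph{index} is $\ind\phi=h^2/2$. The index is additive over commuting factors. A part $n$ contributes $(n^3-n)/6$ in a subsystem subgroup of type $A$, and $(n^3-n)/12$ in one of type $D$. If $\phi$ maps to $\Spin(12)$ and all its parts are odd, then $h/2$ has integer coordinates. In that case
\begin{equation}\label{odd}
\phi(-1)=1\ \text{ if }\ind\phi\equiv0,\qquad\phi(-1)=zt\ \text{ if }\ind\phi\equiv2\pmod4 .
\end{equation}

From Dynkin's tables \cite{dyn} we take the indices of the even triples in $F_4$, and of the even triples of odd index in $E_7$. The latter are those with $\phi(-1)=z$. Each number stands for one class:
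\begin{equation}\label{dynkin}
F_4:\ 0,4,8,12,28,36,60,156;\qquad
E_7:\ 3,7,11,15,31,35,39,63,111,159,231,399 .
\end{equation}
The inclusions $F_4\subset E_6\subset E_7$ preserve indices.

\subsection{Real forms}

Let $\theta$ be the involution defining the grading $\g=\ssl(8,\C)\oplus\bigwedge^4\C^8$. Let $\tau$ be the involution that is minus the transpose on the first summand and the Hodge star on the second. With the usual normalization, their joint eigenspaces in $\uu$ are
\[
\uu_0=\so(8),\qquad\uu_1=\Lambda^+,\qquad\uu_2=i\Lambda^-,\qquad\uu_3=iS^2_0\R^8 .
\]
Here $\Lambda^\pm$ are the self-dual and anti-self-dual real fourvectors. The last three spaces are the traceless symmetric squares of the three 8-dimensional $\so(8)$-modules. The real form $\ssl(8,\R)\oplus\bigwedge^4\R^8$ has Cartan involution $\tau$.

\begin{lemma}\label{compact}
The nilpotent $\SL(8,\R)$-orbits, including zero, correspond bijectively to the $\SO(8)$-orbits of homomorphisms $\phi:\SU(2)\to E$ with $d\phi(q_r)\in\uu_r$ for $r=1,2,3$. The semisimple orbits correspond bijectively, through $x+iy$, to the $\SO(8)$-orbits of commuting pairs $(x,y)\in\uu_1\times\uu_2$.
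\end{lemma}

\begin{proof}
By the graded Jacobson--Morozov--Kostant theorem, nilpotent orbits correspond to orbits of $\ssl_2$-triples $(h,e,f)$ with $h\in\ssl(8,\R)$ and $e,f\in\bigwedge^4\R^8$ (see \cite{sek}). A real semisimple fourvector is uniquely a sum $p'+p''$ of commuting elliptic and hyperbolic elements, and these are again fourvectors. Call a Cartan involution \emph{adapted} to such a tuple if it acts by $(h,e,f)\mapsto(-h,-f,-e)$, respectively $(p',p'')\mapsto(p',-p'')$.

An adapted $\tau'$ exists, because Cartan involutions extend from semisimple subalgebras \cite{mos} and every Cartan subalgebra is stable under one. The positive automorphism $S=(\theta\tau')^2$ fixes the tuple, so $S^{1/4}\tau'S^{-1/4}$ is adapted and commutes with $\theta$. The Cartan involutions commuting with $\theta$ are conjugate under $\SL(8,\R)$. So every orbit contains a tuple to which $\tau$ is adapted.

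Suppose that $g$, with polar decomposition $k\exp s$, carries one such tuple to another. Then $\tau(g)^{-1}g=\exp2s$ fixes the first tuple, and hence so does $\exp s$. Thus the two tuples are $\SO(8)$-conjugate. Finally, let $d\phi$ send $q_1,q_2,q_3$ to $e-f$, $i(e+f)$, $ih$, and put $x=p'$, $iy=p''$.
\end{proof}

\subsection{Classes of semisimple orbits}

The space $\Lambda^+$ contains a Cartan subalgebra $\mathfrak t$ of $\uu$. Put $\h=\mathfrak t\otimes\C$. Every semisimple $\SL(8,\C)$-orbit meets $\h$ in one $W$-orbit, and all of $W$ is induced by $\SL(8,\C)$ \cite{ant,vin}.

The stabilizers in $W$ of points of $\h$ are the parabolic subgroups $H$, of which there are 32 up to conjugacy. Let $\h_H$ be the fixed space of $H$, and $\h_H^\circ$ the set of points with stabilizer exactly $H$. The group $\Gamma_H=N_W(H)/H$ acts freely on $\h_H^\circ$. If the orbit of $p\in\h_H^\circ$ has a real point, then $\bar p=\gamma p$ for a unique $\gamma\in\Gamma_H$, and $\gamma^2=1$. So for $\gamma^2=1$ we put
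\[
\A_\gamma=\{p\in\h_H^\circ\mid\bar p=\gamma p\}.
\]
This is a dense open subset of a real form of $\h_H$.

\begin{lemma}\label{const}
Let $p\in\A_\gamma$. Choose $F\subset\SL(8,\C)$ so that the points $gp$, $g\in F$, represent the real orbits in $\SL(8,\C)p$ without repetition. Then $F$ has this property for every point of $\A_\gamma$, and the stabilizer of $gp$ in $\SL(8,\R)$ does not depend on $p$.
\end{lemma}

\begin{proof}
The centralizer of $p$ in the complexification of $E$ is connected, and its roots are those of $H$. So the stabilizer $Z$ of $p$ in $\SL(8,\C)$ depends only on $H$. Let $\dot\gamma\in\SL(8,\C)$ induce $\gamma$. The point $gp$ is real if and only if $g^{-1}\bar g\dot\gamma\in Z$. Two points $gp$, $g'p$ are $\SL(8,\R)$-conjugate if and only if $g'\in\SL(8,\R)gZ$. The stabilizer of $gp$ is $gZg^{-1}\cap\SL(8,\R)$. None of these descriptions involves $p$.
\end{proof}

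Write $k(H,\gamma)=|F|$. Let $H$ and $\gamma$ run over representatives of their conjugacy classes. A \emph{class} is one of the parametrized families of orbits with representatives $gp$, $p\in\A_\gamma$, for a fixed $g\in F$. This is the definition of \cite[\S\S3, 6.2]{dgs}, and the last column of Table 2 there is meant to list the numbers $k(H,\gamma)$.

A class has $\dim\h_H\le7$ parameters, so the last sentence of Theorem \ref{main} is proved. It remains to count.

\section{Tables}\label{tables}

Table \ref{tabn} sorts the nilpotent orbits, including zero, by the element $\phi(-1)$. The summands appear in the order in which Section \ref{nilp} obtains them.

\begin{longtable}{|l|l|r|}
\caption{Nilpotent orbits}\label{tabn}\\\hline
$\phi(-1)$ & contributions & total\\\hline
$1$ & $6+3\cdot5+4$ & 25\\
$z$ & $4\cdot9+12\cdot6+4\cdot3+4\cdot3$ & 132\\
noncentral & $15+87$ & 102\\\hline
\end{longtable}

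In Table \ref{tabs} a pair $(H,\gamma)$ is specified by a point of $\A_\gamma$. Let $n,m,l$ be partitions with $d=6-|n|-|m|-2|l|\ge0$, and with $|m|$ even if $d=0$. The \emph{symbol} $[n;m;l]$ denotes a point $p=a_0\alpha+\sum p_j\epsilon_j$ whose coordinates $p_j$ are
\[
0\ \ (d\text{ times}),\qquad a_i\ \ (n_i\text{ times}),\qquad ib_j\ \ (m_j\text{ times}),\qquad w_k\text{ and }-\bar w_k\ \ (l_k\text{ times each}).
\]
Here $a_0$, $a_i$, $b_j$, $\operatorname{Re}w_k$, $\operatorname{Im}w_k$ are generic positive numbers. A dot is an empty partition, and empty partitions at the end are omitted. The \emph{sign} of the symbol is $+$, unless there is a superscript $-$, which means that one coordinate $p_j$ is negated. A subscript $*$ means that $a_0=0$.

For every symbol in the table we have $\bar p\in W(D_6)p$, and the roots vanishing on $p$ form the system
\[
D_d+\sum A_{n_i-1}+\sum A_{m_j-1}+2\sum A_{l_k-1},
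\]
together with $\pm\alpha$ if there is an asterisk. Where two classes of $H$ have the same type, the double prime marks the one whose roots span a space meeting $P\setminus Q$.

The rows are numbered as in \cite[Table 2]{dgs}. The third column gives $\Gamma_H$, taken from \cite{how} (see also \cite[Table 13]{kt}). In it 2 is a group of order two, and a root system stands for its Weyl group. Each symbol is followed by $k(H,\gamma)$, written as the sum of the two terms in Proposition \ref{formula}, with a zero term omitted. A symbol accounts for both $\gamma$ and $-\gamma$. So it counts twice in the total, except where a dagger shows that $\gamma$ and $-\gamma$ are conjugate.

{\small
\begin{longtable}{|r|l|l|l|r|}
\caption{Semisimple classes}\label{tabs}\\\hline
 & $H$ & $\Gamma_H$ & symbols and values of $k(H,\gamma)$ & total\\\hline
1 & $E_7$ & $1$ & the zero orbit & 1\\\hline
2 & $E_6$ & $2$ & $k(H,1)=2$ & 4\\
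3 & $D_6$ & $2$ & $[\cdot]$ $1+1$ & 4\\
4 & $D_5+A_1$ & $2$ & $[1]_*$ $1+2$ & 6\\
5 & $A_6$ & $2$ & $k(H,1)=4$ & 8\\
6 & $A_5+A_1$ & $2$ & $[6]^-_*$ $1+3$ & 8\\
7 & $A_4+A_2$ & $2$ & $k(H,1)=6$ & 12\\
8 & $A_3+A_2+A_1$ & $2$ & $[3]_*$ $3+4$ & 14\\\hline
9 & $D_5$ & $2^2$ & $[1]$ $2+2$,\quad $[\cdot;1]$ $1$ & 10\\
10 & $D_4+A_1$ & $B_2$ & $[2]$ $3+3$,\quad $[\cdot;2]$ $(2+1)^\dagger$,\quad $[1;1]_*$ $1^\dagger$ & 16\\
11 & $A_5'$ & $2^2$ & $[6]$ $2+4$,\quad $[\cdot;6]$ $2+2$ & 20\\
12 & $A_5''$ & $G_2$ & $[6]^-$ $2+3$,\quad $[\cdot;6]^-$ $1$ & 12\\
13 & $A_4+A_1$ & $2$ & $[51]_*$ $2+6$ & 16\\
14 & $A_3+A_2$ & $2^2$ & $[3]$ $6+4$,\quad $[\cdot;3]$ $3$ & 26\\
15 & $A_3+2A_1$ & $2^2$ & $[4]$ $5+5$,\quad $[\cdot;4]$ $3+1$ & 28\\
16 & $2A_2+A_1$ & $2^2$ & $[33]_*$ $4+8$,\quad $[\cdot;\cdot;3]_*$ $2+2$ & 32\\
17 & $A_2+3A_1$ & $G_2$ & $[31]_*$ $5+8$,\quad $[3;1]_*$ $1$ & 28\\\hline
18 & $D_4$ & $B_3$ & $[11]$ $4+4$,\quad $[1;1]$ $2$,\quad $[\cdot;\cdot;1]$ $1+1$ & 24\\
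19 & $A_4$ & $2\times A_2$ & $[51]$ $4+6$,\quad $[\cdot;51]$ $2$ & 24\\
20 & $(A_3+A_1)'$ & $2^3$ & $[21]$ $8+6$,\quad $[2;1]$ $3$,\quad $[1;2]$ $4+2$,\quad $[\cdot;21]$ $4$ & 54\\
21 & $(A_3+A_1)''$ & $B_3$ & $[42]^-$ $6+7$,\quad $[4;2]^-$ $1+2$,\quad $[2;4]^-$ $1+1$ & 36\\
22 & $2A_2$ & $2\times G_2$ & $[33]$ $8+8$,\quad $[\cdot;33]$ $4$,\quad $[\cdot;\cdot;3]$ $4+2$,\quad $[\cdot;\cdot;3]^-$ $2$ & 56\\
23 & $A_2+2A_1$ & $2^3$ & $[31]$ $10+8$,\quad $[3;1]$ $2$,\quad $[1;3]$ $2$,\quad $[\cdot;31]$ $5$ & 54\\
24 & $4A_1$ & $B_3$ & $[22]$ $11+9$,\quad $[2;2]$ $4+3$,\quad $[\cdot;\cdot;2]$ $1+1$ & 58\\\hline
25 & $A_3$ & $2\times B_3$ & $[111]$ $10+8$,\quad $[11;1]$ $4$,\quad $[1;11]$ $4$, & \\
 & & & $[\cdot;111]$ $5$,\quad $[1;\cdot;1]$ $2+2$,\quad $[\cdot;1;1]$ $1$ & 72\\
26 & $A_2+A_1$ & $2\times A_3$ & $[321]$ $12+12$,\quad $[31;2]$ $2+4$,\quad $[2;31]$ $1$ & 62\\
27 & $(3A_1)''$ & $F_4$ & $[222]^-$ $14+13$,\quad $[22;2]^-$ $3+4$,\quad $[2;\cdot;2]^-$ $2+1$, & \\
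 & & & $[2;22]^-$ $(2+1)^\dagger$,\quad $[\cdot;2;2]^-$ $1^\dagger$ & 78\\
28 & $(3A_1)'$ & $2\times B_3$ & $[222]$ $14+14$,\quad $[22;2]$ $3+5$,\quad $[2;22]$ $2+2$, & \\
 & & & $[\cdot;222]$ $8+2$,\quad $[2;\cdot;2]$ $2+2$,\quad $[\cdot;2;2]$ $2+2$ & 116\\\hline
29 & $A_2$ & $2\times A_5$ & $[3111]$ $16+16$,\quad $[31;\cdot;1]$ $4+4$,\quad $[31;11]$ $2$,\quad $[11;31]$ $2$ & 88\\
30 & $2A_1$ & $2\times B_4$ & $[1111]$ $22+16$,\quad $[111;1]$ $6$,\quad $[11;11]$ $6$, & \\
 & & & $[1;111]$ $6$,\quad $[\cdot;1111]$ $11$,\quad $[11;\cdot;1]$ $6+4$, & \\
 & & & $[1;1;1]$ $2$,\quad $[\cdot;11;1]$ $3$,\quad $[\cdot;\cdot;11]$ $1+1$ & 168\\\hline
31 & $A_1$ & $D_6$ & $[21111]$ $28+24$,\quad $[211;\cdot;1]$ $8+6$,\quad $[2;\cdot;11]$ $2+2$, & \\
 & & & $[2;\cdot;11]^-$ $2+1$,\quad $[\cdot;2;11]$ $2+2$,\quad $[\cdot;2;11]^-$ $1^\dagger$ & 155\\\hline
32 & $1$ & $E_7$ & $[111111]$ $40+32$,\quad $[1111;\cdot;1]$ $12+8$,\quad $[11;\cdot;11]$ $4+2$, & \\
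 & & & $[\cdot;\cdot;111]$ $4+2$,\quad $[\cdot;\cdot;111]^-$ $2$ & 212\\\hline
\end{longtable}}

Grouped by the number of parameters, the totals add up to
\begin{equation}\label{sum}
1+56+188+306+328+256+155+212=1502 .
\end{equation}

\section{Quaternion subgroups}\label{quat}

A \emph{frame} is a homomorphism $\rho:Q_8\to E$ with $\rho(-1)=z$. It is the same as a pair of elements which, like their product, have square $z$. A frame is \emph{split} if all three $\rho(q_r)$ are split.

A frame grades $\uu$ by the Klein four group $\{0,1,2,3\}$. Degree $r\neq0$ means fixed by $\rho(q_r)$ and negated by the other two. The involutions $\tau$, $\tau\theta$, $\theta$ all have trace $-7$, so they lift to a split frame $\rho_{\rm st}$. Its grading is $\bigoplus\uu_r$.

\begin{lemma}\label{frames}
There are five conjugacy classes of frames. The split frames form one class, with centralizer $\PSO(8)\times\langle z\rangle$. For each $r$ the frames with only $\rho(q_r)$ nonsplit form one class, with centralizer $\PSp(4)\times\langle z\rangle$. The frames with no $\rho(q_r)$ split form one class, whose centralizer has identity component $F_4$.
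\end{lemma}

\begin{proof}
The centralizer of $\rho$ has dimension $\frac14(133+\sum_r\tr\rho(q_r))$.

Suppose that some $\rho(q_r)$ is split, say $\rho(q_3)=\rho_{\rm st}(q_3)$. Then $\rho(q_1)=g\rho_{\rm st}(q_1)$ with $g\in\SU(8)/\{\pm1\}$ and $g\bar g=\pm1$. Conjugation by $a\in\SU(8)$ replaces $g$ by $aga^T$. The symmetric $g$ form one orbit, and the skew $g$ form two, separated by the Pfaffian. The stabilizers are as stated. In the skew case the dimension 36 forces exactly one of $\rho(q_1)$, $\rho(q_2)$ to be nonsplit. By symmetry both possibilities occur, so they are the two orbits.

Suppose that no $\rho(q_r)$ is split, and let $\rho(q_3)=\exp\pi\mu$. The centralizer has dimension 52. The element $\rho(q_1)$ inverts the circle $\exp\R\mu$, so it acts on $E_6$ as an involution with fixed group $F_4$. All these involutions are $E_6$-conjugate. Two choices of $\rho(q_1)$ inducing the same one differ by an element of the circle, and are therefore conjugate under the circle. Such a frame exists: restrict to $Q_8$ the homomorphism of index 3 in \eqref{dynkin}.
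\end{proof}

Next we construct four split frames in $M$. Let $\sigma\in\SO(12)$ be a traceless involution, with lift $\tilde\sigma\in\Spin(12)$, and let $q\in\SU(2)$ be an imaginary unit. Then $q\tilde\sigma$ has square $t\cdot zt=z$ and trace $-1-6+0$, so it is split. If $I$ is a positive complex structure, then by \eqref{type} the element $t\exp\frac\pi2I$ is split and $\exp\frac\pi2I$ is not.
\begin{itemize}
\item Take a grading $U=U_0\oplus U_1\oplus U_2\oplus U_3$ by orthogonal 3-spaces. Let $\sigma_r$ be $1$ on $U_0\oplus U_r$ and $-1$ on its complement. Put $\rho_0(q_r)=q_r\tilde\sigma_r$, where $\tilde\sigma_3=\tilde\sigma_1\tilde\sigma_2$.
\item Write $U=\R^6\oplus I\R^6$ with $I$ positive, and let $\sigma$ be complex conjugation. For $r=1,2,3$ put $\rho_r(q_r)=t\exp\frac\pi2I$ and $\rho_r(q_s)=q_1\tilde\sigma$, where $s$ follows $r$ cyclically.
\end{itemize}

\begin{lemma}\label{four}
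Every split frame in $M$ is $M$-conjugate to exactly one of $\rho_0,\dots,\rho_3$. Their centralizers in $M$, taken modulo $z$, act on $\su(2)\oplus\so(12)$ as follows.
\begin{enumerate}
\item For $\rho_0$ the identity component acts as $\SO(3)^4$. There are three further components $g_1,g_2,g_3$. The component $g_r$ is represented by $(q_r,J)$, for any negative complex structure $J$ of degree $r$.
\item For $\rho_r$, $r\ne0$, the identity component acts as $\SO(2)\times\SO(6)$. There is one further component. It acts on $\so(12)$ through the matrices $Ia$ with $a\in\OO(6)$ and $\det a=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $M$ is the stabilizer of the set $\{t,zt\}$. So by Lemma \ref{frames} the $M$-classes of split frames in $M$ correspond to the classes of involutions in $\PSO(8)$, and the centralizers agree modulo $z$. There are four such classes. The centralizer of $\diag(-1_4,1_4)$ has dimension 12 and four components. Those of $\diag(-1_2,1_6)$ and its two images under triality have dimension 16 and two components. Our four frames are distinguished by their actions on $\su(2)$, so they exhaust the classes. The identity components are visible from the definitions.

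Suppose that an imaginary unit $q$ and a negative complex structure $J$ both have degree $r$. Then $g=\exp\frac\pi2(q+J)$ has square $t\cdot t=1$ by \eqref{sign}. The frame conjugates $g$ to $g^{\pm1}=g$, so $g$ lies in the centralizer. The action on $\su(2)$ shows that these elements represent all the further components. In case (2) take $J=I\diag(-1,1_5)$.
\end{proof}

The next lemma counts orbits for $\rho_0$. Let $\delta_0,\dots,\delta_3$ be the standard basis of $\F_2^4=\OO(3)^4/\SO(3)^4$, and put $\mathbf1=\sum\delta_j$.

\begin{lemma}\label{graded}
Let $D$ be a tuple of homogeneous elements of $\so(12)$. Suppose that $U$, as a graded $D$-module, is a sum of absolutely irreducible graded modules. Let $R\subset\F_2^4$ be the span of their dimension vectors; it contains $\mathbf1$.
\begin{enumerate}
\item The $\SO(3)^4$-orbits of tuples giving a module isomorphic to this one are permuted simply transitively by $\F_2^4/R$.
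\item Let $D$ commute with a complex structure $J$ of degree $r\ne0$. If $J$ is negative, $g_r$ fixes the orbit of $D$. If $J$ is positive, $g_r$ translates it by $\delta_0+\delta_r$.
\item Commuting complex structures of different degrees have opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Isomorphic modules are isometric, so they form one $\OO(3)^4$-orbit. The stabilizer is a product of orthogonal groups. Its components are generated by the maps that negate one summand, so its image in $\F_2^4$ is $R$. This gives (1). If $J$ is positive then $J\sigma_r$ is negative, so (2) follows from Lemma \ref{four}. In (3) the product of the two structures is a traceless involution, so they differ by $-1$ on three complex dimensions.
\end{proof}

\section{Real nilpotent orbits}\label{nilp}

By Lemmas \ref{compact} and \ref{frames}, the nilpotent orbits correspond to the $E$-classes of pairs $(\rho,\phi)$ in which $\rho$ is a split frame and
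\[
\rho(q)\phi(g)\rho(q)^{-1}=\phi(qgq^{-1})\qquad(q\in Q_8,\ g\in\SU(2)).
\]
Put
\begin{equation}\label{untwist}
c(q)=\rho(q)\phi(q)^{-1}.
\end{equation}
The conditions then say that $c:Q_8\to E$ is a homomorphism commuting with $\phi$, that $c(-1)\phi(-1)=z$, and that each $c(q_r)\phi(q_r)$ is split. When $\phi(-1)$ is central we first choose $c$ up to conjugacy, and then choose $\phi$ in the centralizer of $c$.

\begin{proposition}
There are 25 orbits with $\phi(-1)=1$, one of which is zero.
\end{proposition}

\begin{proof}
Here $c$ is a frame, and $\phi$ is an even triple in $F_4$, $\PSp(4)$ or $\PSO(8)$. The centralizer of $c$ acts on this group by inner automorphisms.

If $c(q_r)=\exp\pi\mu$ is nonsplit, then $\phi$ maps to $E_6$ and $\mu$ is orthogonal to $h$. By \eqref{type}, $\rho(q_r)$ is then split exactly when $\ind\phi\equiv4\pmod8$.

If $c(q_r)=\zeta$ is split, lift $\phi$ to $\SU(8)$ and put $s=\phi(q_r)$. The trace of $\rho(q_r)$ on $\g$ is $|\tr s|^2-1-\tr\bigwedge^4s$. This is $-7$ if $s=1$ or $\tr s=0$, and it is $25$ if $s=\diag(-1_2,1_6)$.

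In $F_4$, six of the indices \eqref{dynkin} are $4$ modulo 8.

In $\PSp(4)$ the even partitions are $1^8$, $3311$, $2222$, $422$, $44$, $62$, $8$, with indices $0,8,4,12,20,36,84$. The last five pass the index test and have $\tr s=0$. There are three such frames $c$.

In $\PSO(8)$ the trace test applies to each of the three 8-dimensional representations. The even classes $1^8$, $3311$, $53$, $71$ are invariant under triality and pass. The other six even classes are $31^5$, $5111$ and their images under triality, and they fail.

The total is $6+3\cdot5+4$.
\end{proof}

\begin{proposition}
There are 132 orbits with $\phi(-1)=z$.
\end{proposition}

\begin{proof}
Now the $c(q_r)$ commute and have square 1. By \eqref{type}, $\phi(q_r)$ is split if $\ind\phi\equiv7$ and nonsplit if $\ind\phi\equiv3\pmod8$. Suppose that $c(q_r)$ is $t_\beta$ or $zt_\beta$. We have $(h/2+\beta)^2=(h/2)^2+(h,\beta)+2$. So $\rho(q_r)$ has the same type as $\phi(q_r)$ if $\phi$ has a nontrivial component in the factor $\SU(2)_\beta$, and the opposite type otherwise.

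\emph{All $c(q_r)$ are central.} There are four such $c$, and nine of the $E_7$ indices in \eqref{dynkin} are 7 modulo 8. This gives 36 orbits.

\emph{Exactly one $c(q_r)$ is central.} There are $3\cdot2\cdot2=12$ classes of $c$, each with centralizer $M$. We need $\ind\phi\equiv7$ and a nontrivial component in $\SU(2)$. By \eqref{odd}, the condition on the component in $\Spin(12)$ is that it has odd parts and index 6 modulo 8. Of the fifteen partitions of 12 into odd parts, six qualify:
\begin{equation}\label{six}
(11,1),\quad93,\quad75,\quad7311,\quad5331,\quad333111 .
\end{equation}
This gives 72 orbits.

\emph{No $c(q_r)$ is central.} As $M$ is connected, $c(q_1)$ and $c(q_2)$ lie in a common torus. So they are $t_\beta$ and $t_{\beta'}$ up to factors $z$, for which there are four inequivalent choices. The two roots are orthogonal or span $A_2$, and each case is a single $W$-orbit up to signs.

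In the orthogonal case the three roots involved can be taken to be $\alpha$ and $\epsilon_1\pm\epsilon_2$. The product of their involutions is $z$, and the connected centralizer is $\SU(2)^3\cdot\Spin(8)$. The map $\phi$ must be nontrivial in all three factors $\SU(2)$ or in none. The latter is impossible because $z\notin\Spin(8)$. So the component in $\Spin(8)$ has odd parts and index 4 modulo 8. It is $3311$, $53$ or $71$.

In the $A_2$ case the connected centralizer has derived group $\SU(6)$, whose element $-1$ is $z$ by \eqref{sign}. This group commutes with the three groups $\SU(2)_\beta$, so $\phi(q_r)$ must be nonsplit. The partitions $222$, $42$, $6$ have indices $3,11,35$, and all qualify.

In both cases the index separates the three classes. So we get $4\cdot3+4\cdot3$ further orbits.
\end{proof}

\begin{proposition}
There are 102 orbits with $\phi(-1)$ noncentral.
\end{proposition}

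\begin{proof}
We may assume $\phi(-1)\in\{t,zt\}$. Then $\rho$ and $\phi$ map to $M$, and we count up to $M$-conjugacy. For $s\ne r$ the element $\phi(q_s)$ conjugates $\rho(q_r)$ to $\phi(-1)\rho(q_r)$. So $t\rho(q_r)$ is split for every $r$. This rules out $\rho_1,\rho_2,\rho_3$, and we take $\rho=\rho_0$.

Let $\phi_1$, $\phi_2$ be the components of $\phi$ in $\SU(2)$ and $\Spin(12)$. There are four nontrivial choices of $\phi_1$, and $1,g_1,g_2,g_3$ permute them simply transitively. So we must count
\begin{itemize}
\item the $\SO(3)^4$-orbits of $\phi_2$ with $\phi_2(-1)\in\{1,z\}$, for which $\phi_1$ is nontrivial;
\item the $\SO(3)^4$-orbits of $\phi_2$ with $\phi_2(-1)\in\{t,zt\}$, for which $\phi_1$ is trivial, taken modulo the $g_r$.
\end{itemize}

All parts of $\phi_2$ have the same parity. The operators $J_r=\sigma_r\phi_2(q_r)^{-1}$ give an action of $Q_8$ on $U$ that commutes with $\phi_2$. The irreducible graded modules are therefore the following, and they are absolutely irreducible. For odd $n=4a\pm1$ there are four of dimension $n$, one for each linear character of $Q_8$. Their dimension vectors are $a\mathbf1\pm\delta_j$. For even $n$ there is one, of dimension $2n$, with dimension vector $\frac n2\mathbf1$.

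\emph{Even parts.} There are three modules, $66$, $4422$ and $2^6$, each with $R=\langle\mathbf1\rangle$. Each gives eight orbits. A reflection of $U$ exchanges $z$ and $t$, so four of them have $\phi_2(-1)=z$ and four have $\phi_2(-1)=t$. For the latter, $J_r$ is a complex structure of degree $r$ whose lifts have square $zt\cdot t=z$. It is positive, so by Lemma \ref{graded}(2) the $g_r$ merge these four orbits. We get $3(4+1)=15$.

\emph{Odd parts.} Sorting the summands by $j$ gives four partitions $\lambda_0,\dots,\lambda_3$ into odd parts, of total size 12. Define the \emph{charge} of a partition as the number of parts $\equiv1$ minus the number of parts $\equiv3\pmod4$. The $U_j$ have equal dimensions exactly when the four charges are equal. Size and charge agree modulo 4, and some $\lambda_j$ has size at most 3. So the charge lies between $-1$ and $3$, and the available partitions, grouped by size, are
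\[
\begin{array}{rl}
\text{charge }3:&111\\
\text{charge }2:&11;\quad51,\ 3111\\
\text{charge }1:&1;\quad5,\ 311;\quad9,\ 711,\ 531,\ 33111\\
\text{charge }0:&\emptyset;\quad31;\quad71,\ 53,\ 3311;\quad\text{the six in \eqref{six}}\\
\text{charge }{-1}:&3.
\end{array}
\]
The space $R$ is spanned by $\mathbf1$ and the $\delta_j$ with $\lambda_j\neq\emptyset$. By \eqref{odd}, $\phi_2(-1)$ is $1$ for odd charge and $zt$ for even charge. The element $g_r$ translates the indices $j$ by $r$. For even charge this action is free, because one of the four sizes occurs only once, and so we divide by 4. The result is
\[
\begin{array}{r|c|c|c|r}
\text{charge}&\text{sizes}&\text{modules}&|\F_2^4/R|&\text{orbits}\\\hline
3&3,3,3,3&1&1&1\\
-1&3,3,3,3&1&1&1\\
1&9,1,1,1&4\cdot4&1&16\\
1&5,5,1,1&6\cdot2^2&1&24\\\hline
2&6,2,2,2&4\cdot2&1&2\\
0&12,0,0,0&4\cdot6&4&24\\
0&8,4,0,0&12\cdot3&2&18\\
0&4,4,4,0&4&1&1
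\end{array}
\]
The last column adds up to 87, and $15+87=102$.
\end{proof}

Altogether there are $25+132+102=259$ nilpotent orbits, of which 258 are nonzero.

\section{Real semisimple orbits}\label{semi}

\subsection{The number of real orbits in a complex orbit}

Let $p=x+iy\in\A_\gamma$, with $x,y\in\mathfrak t$.

\begin{lemma}\label{reduce}
The number $k(H,\gamma)$ counts the $E$-classes of triples $(\rho,x',y')$ in which $\rho$ is a split frame, $(x',y')$ is $E$-conjugate to $(x,y)$, and $x',y'$ have degrees $1,2$. In particular $k(H,\gamma)=k(H,-\gamma)$. If $p$ is given by a symbol of Table \ref{tabs}, then $E$ may be replaced by $M$ throughout.
\end{lemma}

\begin{proof}
Let $(x',y')\in\uu_1\times\uu_2$ be a commuting pair, and move it by $E$ to a pair $(x'',y'')$ in $\mathfrak t$. Then $x'+iy'$ lies in $\SL(8,\C)p$ if and only if $x''+iy''\in Wp$, that is, if and only if $(x',y')$ is $E$-conjugate to $(x,y)$. So the first statement follows from Lemmas \ref{compact} and \ref{frames}. An automorphism of $Q_8$ exchanges the degrees 1 and 2, and $y+ix\in\A_{-\gamma}$. This gives the second statement.

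For the third, take $(x',y')=(x,y)$. The centralizer of this pair is connected and its roots are roots of $M$, so it lies in $M$. The elements $\rho(q_1)$ and $\rho(q_3)$ send $p$ to $\bar p$ and $-p$. Some elements of $M$ do the same. Hence $\rho$ maps to $M$.
\end{proof}

A \emph{splitting} of the symbol $[n;m;l]$ is a pair of tuples $u,v$ with
\[
u_i\in\{-n_i,-n_i+2,\dots,n_i\},\qquad v_j\in\{-m_j,-m_j+2,\dots,m_j\},\qquad|\Sigma u|+|\Sigma v|\le d,
\]
where $\Sigma$ denotes the sum of the entries. Its \emph{weight} is the product of those of the following factors that apply:
\begin{itemize}
\item $2$, if $m=\emptyset$ and $|\Sigma u|=d$;
\item $2$, if $n=\emptyset$ and $|\Sigma v|=d$;
\item $\frac12$, if $n=\emptyset$, $d=0$, every $v_j$ is zero, and the sign of the symbol is $-$.
\end{itemize}
Let $k_0$ be the sum of the weights, where $(u,v)$ and $(u,-v)$ count as one splitting.

Put $k_1=0$ if some $m_j$ is odd. Otherwise let $k_1$ be the number of integer tuples $s$ with $0\le s_i\le n_i$. If $d=0$ we also require $(-1)^{\Sigma s}$ to be the sign of the symbol. If $d=0$ and $n=\emptyset$ we double the result.

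\begin{proposition}\label{formula}
For a symbol without asterisk, $k(H,\gamma)=k_0+k_1$. For the symbols with an asterisk in Table \ref{tabs}, $k(H,\gamma)=\frac12k_0+k_1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{four} and \ref{reduce} we must count the pairs of degrees $1,2$ for each of $\rho_0,\dots,\rho_3$, modulo the centralizer of the frame. From now on $x,y$ denote the components of such a pair in $\so(12)$.

The coordinates $p_j$, up to order and signs, determine the $\OO(12)$-class of $(x,y)$. If $d>0$ this is one $\SO(12)$-class. If $d=0$ it splits in two. In that case let $J_p$ be the complex structure equal to $y/|y|$ on the image of $y$ and to $x/|x|$ on its kernel, where $|x|=\sqrt{-x^2}$. The class we want is the one in which $J_p$ has the sign of the symbol.

Assume first that there is no asterisk. The frames $\rho_2$ and $\rho_3$ contribute nothing, since for them the degree 1 part of $\su(2)$ is zero.

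\emph{The frame $\rho_0$.} The component in $\su(2)$ is $\pm a_0q_1$, and $g_2$ changes its sign. So we count the $\SO(3)^4$-orbits of $(x,y)$ modulo $g_1$.

Diagonalize $x^2$ and $y^2$ on each $U_j$. This splits $U$ into absolutely irreducible graded summands of the form $\langle e,xe,ye,xye\rangle$, each determined by its degrees and eigenvalues. A zero coordinate gives two lines. A coordinate $a_i$ gives a plane with degrees $\{0,1\}$ or $\{2,3\}$. A coordinate $ib_j$ gives a plane with degrees $\{0,2\}$ or $\{1,3\}$. A pair $w_k,-\bar w_k$ gives a summand with all four degrees. Let $u_i$, respectively $v_j$, be the number of planes of the first kind minus the number of the second kind. The lines must then fill the dimension vector
\[
\tfrac12\,(d-\Sigma u-\Sigma v,\ \ d-\Sigma u+\Sigma v,\ \ d+\Sigma u-\Sigma v,\ \ d+\Sigma u+\Sigma v).
\]
So the modules correspond to the splittings, and $g_1$ acts on them by $v\mapsto-v$.

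By Lemma \ref{graded}, a module gives $|R^\perp|$ orbits. Here $R^\perp$ consists of the even subsets of $\{0,1,2,3\}$ that meet the degrees of every summand evenly. One of $\{0,1\}$, $\{2,3\}$ lies in $R^\perp$ exactly when $m=\emptyset$ and $|\Sigma u|=d$. One of $\{0,2\}$, $\{1,3\}$ lies in it exactly when $n=\emptyset$ and $|\Sigma v|=d$. If $d>0$, both $U_0\oplus U_3$ and $U_1\oplus U_2$ contain line summands. Then at most one of these four sets occurs, and no other nonempty set does. If $d=0$, the full set lies in $R^\perp$, and $\{0,3\}$ lies in it only when $n=m=\emptyset$. Half of the orbits are then in the required $\SO(12)$-class. In both cases we obtain the first two factors of the weight.

It remains to see how $g_1$ acts on these orbits when $v=0$. The pair then commutes with a complex structure $J$ of degree 1: use $x/|x|$ on the image of $x$, and pair off the other summands. If $n\ne\emptyset$ or $d>0$, then $\delta_0+\delta_1\in R$, so $g_1$ fixes every orbit. Otherwise $\delta_0+\delta_1\notin R$, and $J$ commutes with $J_p$, which has degree 2. By Lemma \ref{graded}(2),(3), $g_1$ then fixes every orbit if the sign is $+$, and none if it is $-$. This is the third factor. So $\rho_0$ contributes $k_0$.

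\emph{The frame $\rho_1$.} The group $\SO(2)$ is transitive on the possible components in $\su(2)$, so we may ignore them. We have $x=I\xi$ and $y=\sigma\eta$, with $\xi$ symmetric and $\eta$ skew on $\R^6$. The condition $[x,y]=0$ reads $\xi\eta=-\eta\xi$.

Thus $\R^6$ is an orthogonal sum of lines and planes. On a line $\eta=0$ and $\xi$ is $0$ or $\pm a_i$. On a plane $\xi=\diag(a,-a)$ and $\eta^2=-b^2$, with $a\ge0$ and $b>0$. Such a plane accounts for the two coordinates $\pm a+ib$. So all $m_j$ must be even, and the $\OO(6)$-class of $(\xi,\eta)$ is given by the multiplicities $s_i$ of the eigenvalues $-a_i$.

Let $d=0$. Over a plane $J_p$ anticommutes with $I$, and so gives the same orientation. Over a line $J_p=\pm I$. Hence $J_p$ has sign $(-1)^{\Sigma s}$.

If there is a line, the $\OO(6)$-class is one $\SO(6)$-class. If there is none, that is, if $d=0$ and $n=\emptyset$, it splits in two according to the Pfaffian of $\eta$. The second component of the centralizer acts by $(\xi,\eta)\mapsto(a\xi a^{-1},-a\eta a^{-1})$ with $\det a=-1$. This preserves the $s_i$ and the Pfaffian. So $\rho_1$ contributes $k_1$.

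\emph{Symbols with an asterisk.} The frame $\rho_1$ still contributes $k_1$. Each of these symbols has an odd $n_i$, except $[6]^-_*$ and $[\cdot;\cdot;3]_*$. For these two, $x$ is invertible and $x/|x|$ is negative.

For $\rho_2$ and $\rho_3$ the element $x$ would anticommute with $I$. Its nonzero eigenvalues would have even multiplicity, and $x/|x|$ would be positive if $x$ is invertible. So these frames again contribute nothing.

For $\rho_0$ we must now divide by $g_2$ as well. We show that $g_2$ and $g_3$ fix no $\SO(3)^4$-orbit. If some $n_i$ is odd, this holds because they send $u$ to $-u\ne u$. In the other two cases apply Lemma \ref{graded} to $J=x/|x|$ alone, for which $R=\langle\delta_0+\delta_1,\mathbf1\rangle$. The element $g_1$ fixes the orbit of $J$. There is a complex structure of degree 2 commuting with $J$, and it is positive. So $g_2$ moves the orbit of $J$ by $\delta_0+\delta_2\notin R$, and so does $g_3$. Hence $\rho_0$ contributes $\frac12k_0$.
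\end{proof}

For example, $[4]$ has $d=2$. Its splittings $u=0,2,-2$ have weights $1,2,2$, and $k_1=5$, so $k=5+5$. For $[\cdot;4]$ the splittings $v=0$ and $v=\pm2$ have weights $1$ and $2$, and $k_1=1$, so $k=3+1$. These are the entries of row 15. Every other symbol in Table \ref{tabs} is evaluated in the same way.

\subsection{Completing the table}

Rows 2, 5 and 7 have no symbol. For $\gamma=1$ we have $y=0$, and an automorphism of $Q_8$ lets us give $x$ degree 3 in Lemma \ref{reduce}. Every element of $\uu_3=iS_0^2\R^8$ is $\SO(8)$-conjugate to a diagonal matrix, unique up to permutation. The diagonal matrices form a Cartan subalgebra of $\uu$. So for every $H$
\begin{equation}\label{double}
k(H,1)=|S_8\backslash W/H| .
\end{equation}

The groups $E_6$, $A_6$ and $A_4+A_2$ are the stabilizers of fundamental weights with squares $\frac32$, $\frac72$ and $\frac{15}2$. In the diagonal coordinates, $P\setminus Q$ consists of the projections of the vectors $\nu\in\mathbb Z^8$ with sum $\pm2$. The projection of $\nu$ has square $\sum\nu_i^2-\frac12$. Up to sign and permutation, and omitting zeros, the solutions are
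\[
(1,1);\qquad(2),\ (1,1,1,-1);\qquad(2,1,1,-1,-1),\ (-2,1,1,1,1),\ (1,1,1,1,1,-1,-1,-1).
\]
They give $56$, $576$ and $4032$ vectors. These numbers equal $|W/H|$, so each set is one $W$-orbit. Therefore $k(H,1)=2,4,6$.

Finally we check that each row contains every pair $\{\gamma,-\gamma\}$ exactly once up to conjugacy. The numbers of classes of elements with square 1 in the relevant Weyl groups are (see \cite{rich})
\[
\begin{array}{cccccccccc}
A_2&A_3&A_5&B_2&B_3&B_4&G_2&F_4&D_6&E_7\\\hline
2&3&4&4&6&9&4&8&11&10
\end{array}
\]
Outside rows 1, 10, 27 and 31, the group $\{\pm1\}$ is a direct factor of $\Gamma_H$, so $\gamma$ is never conjugate to $-\gamma$. In each of $B_2$ and $F_4$ the two classes of trace zero are their own negatives. In $D_6$ exactly one of the three classes of trace zero is its own negative. It is not $[\cdot;2;11]$, since only one eigenspace of that involution meets $P\setminus Q$. So in each row with symbols, their number equals the number of pairs $\{\gamma,-\gamma\}$ up to conjugacy.

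The symbols in one row are also inequivalent. Most are separated by the value of $k$. When the values agree, the symbols are separated by the dimensions of the two eigenspaces of $\gamma$ together with the numbers of roots in them. The only exception is $[3;1]$ and $[1;3]$ in row 23. There the one-dimensional eigenspaces have different stabilizers, $D_5+A_1$ and $A_3+A_2+A_1$.

So Table \ref{tabs} is complete. By \eqref{sum} there are 1502 classes, and Theorem \ref{main} is proved.

\begin{rmk}\label{error}
Rows 12, 15 and 26 of \cite[Table 2]{dgs} read
\[
(3,1,1,3),\qquad(5,5,5,5),\qquad(8,2,2,2,2,8),
\]
the last being identical to row 18. Formula \eqref{double} alone shows that these lists conflict with other rows of that table. It implies $k(H,1)\ge k(H',1)$ whenever $H\subset H'$. Writing $H_i$ for the group in row $i$, we have up to conjugacy
\[
H_{12}\subset H_6,\qquad H_{15}\subset H_8,\qquad H_{26}\subset H_{23}\subset H_8 .
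\]
Rows 6 and 8 there read $(4,4)$ and $(7,7)$, and the only value in row 23 that is at least 7 is 18. So rows 12, 15 and 26 must contain entries of size at least 4, 7 and 18, and they do not. Up to order, the correct lists are
\[
(5,1,1,5),\qquad(10,4,4,10),\qquad(24,6,1,1,6,24).
\]
This adds $4+8+38=50$ classes to 1452.
\end{rmk}

\end{document}
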